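\documentclass[a4paper,10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=(\roman*),nosep}
\newcommand{\ZC}{\mathcal{ZC}}
\newcommand{\ZCi}{\mathcal{ZC}^\infty}
\newcommand{\Z}{\mathcal Z}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\zar}[1]{\overline{#1}^{\mathrm{Zar}}}

\title{Extension and approximation of Zariski-constructible functions}
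\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a real closed field and let $X$ be a Zariski-constructible set, closed in an open Zariski-constructible set $U\subset R^n$. A $\ZC^k$-function on $U$ is a $\C^k$ function with Zariski-constructible graph. Campesato, Monnier and Savi proved that, for finite $k$, a function on $X$ extends to a $\ZC^k$-function on $U$ provided that it does so locally.

We remove the local hypothesis when $k=0$, which answers a question of these authors. When $X$ is a Nash manifold we remove it for every $k\in\mathbb N\cup\{\infty\}$. For $1\le k<\infty$ it cannot be removed on singular sets, even for Whitney fields with Zariski-constructible components.

We also settle the case $k=\infty$ of their theorem: it holds for $X$ if and only if the ideal sheaf of $X$ is of finite type. Along the way we show that the ring $\ZCi(U)$ is Noetherian and dense in $\ZC^k(U)$, and that sections of the structure sheaf modulo any ideal of $\ZCi(U)$ lift to $\ZCi(U)$.
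\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

Every class of functions in real algebraic geometry comes with an extension problem: which functions on a closed subset are restrictions of functions of the class on the ambient space?

For Nash functions the answer is known. Efroymson \cite{Efr82} approximated continuous semialgebraic functions by Nash functions and extended Nash functions from submanifolds, and Shiota \cite{Shi86} obtained approximation with derivatives. Extension modulo an arbitrary ideal is due to Coste, Ruiz and Shiota \cite{CRS95} on compact manifolds and to Coste and Shiota \cite{CS00} in general. Fernando and Ghiloni \cite{FG25} then showed that the sets from which all local Nash functions extend are exactly the coherent Nash sets.

For the regulous functions of \cite{FHMM16}, Koll\'ar and Nowak \cite{KN15} proved that a continuous hereditarily rational function on a real algebraic set extends to a continuous rational function on $\mathbb R^n$. Banecki \cite{Ban24} proved that a rational function of class $\C^k$ on a nonsingular real algebraic set has a $k$-regulous extension.

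Campesato, Monnier and Savi \cite{CMS26} recently introduced a class lying between the regulous and the semialgebraic functions. Let $R$ be a real closed field. A \emph{$\ZC$-set} is a Boolean combination of algebraic subsets of $R^n$, and a \emph{$\ZC$-function} is a function whose graph is a $\ZC$-set. The Euclidean closed $\ZC$-sets define a Noetherian topology, the \emph{$\ZC$-topology}. For a $\ZC$-open set $U$, the $\ZC$-functions of class $\C^k$ on $U$ form a ring $\ZC^k(U)$. It contains $\sqrt[3]{x}$ when $k=0$, but it does not contain $|x|$ or $\sqrt{1+x^2}$. For $X$ closed in $U$, one defines $\ZC^k(X)$ as the ring of functions that are restrictions of $\ZC^k$-functions locally for the $\ZC$-topology. The extension theorem of \cite[\S3.3.3]{CMS26} says that
\begin{equation}\label{eq:res}
\ZC^k(U)\longrightarrow\ZC^k(X),\qquad F\mapsto F|_X,
\end{equation}
is surjective for every finite $k$.

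This leaves two problems. First, the existence of local extensions is part of the hypothesis. It is asked in \cite[\S3.3.3]{CMS26} whether they exist for every continuous $\ZC$-function on $X$. Second, the proof rests on a \L{}ojasiewicz inequality that is false for $k=\infty$. The Nash and regulous results do not answer either problem: a Nash extension need not be a $\ZC$-function, and a $\ZC$-function need not be rational on any open set.

\subsection{Main results}

Throughout the paper, $U\subset R^n$ is a $\ZC$-open set. Our first result answers the question above.

\begin{thm*}[Continuous functions; Theorem \ref{thm:cont}]
Let $X$ be $\ZC$-closed in $U$. Every continuous $\ZC$-function on $X$ is the restriction of a function in $\ZC^0(U)$.
\end{thm*}

By a \emph{$\ZC$-manifold in $U$} we mean a Nash submanifold of $R^n$, of constant dimension, which is a $\ZC$-closed subset of $U$. Nonsingular algebraic sets are examples, but the Zariski closure of a $\ZC$-manifold may be singular. For these sets the local hypothesis is unnecessary in the whole range of $k$.

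\begin{thm*}[Manifolds; Theorems \ref{thm:smooth} and \ref{thm:finite}]
Let $k\in\mathbb N\cup\{\infty\}$ and let $X$ be a $\ZC$-manifold in $U$. Every $\ZC$-function of class $\C^k$ on $X$ is the restriction of a function in $\ZC^k(U)$.
\end{thm*}

The proof for finite $k$ uses the case $k=\infty$ through an approximation result, Theorem \ref{thm:approx}. In particular, $\ZCi(U)$ is dense in $\ZC^k(U)$ for the strong semialgebraic $\C^k$ topology.

One might hope for a Whitney theorem containing both statements for finite $k$: a $\C^k$ Whitney field on $X$ whose components are $\ZC$-functions would have a $\ZC^k$ extension. This is false for every $k\ge1$.

\begin{thm*}[Singular sets; Theorem \ref{thm:counter}]
Let $1\le k<\infty$. There are an algebraic surface $X\subset R^3$ and a semialgebraic $\C^k$ function $\Phi$ on $R^3$ such that all partial derivatives of $\Phi$ of order at most $k$ restrict to $\ZC$-functions on $X$, but $\Phi|_X$ has no extension in $\ZC^1(R^3)$.
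\end{thm*}

We do not give an intrinsic description of $\ZC^k(X)$ for singular $X$ and $1\le k<\infty$.

Finally, we determine when \eqref{eq:res} is surjective for $k=\infty$. Let $\OO$ be the sheaf $V\mapsto\ZCi(V)$ on $U$ for the $\ZC$-topology, and let $\I_X\subset\OO$ be the sheaf of functions vanishing on $X$.

\begin{thm*}[The case $k=\infty$; Proposition \ref{prop:ring}, Theorems \ref{thm:ideal} and \ref{thm:coherent}]
The ring $\ZCi(U)$ is Noetherian, and $\ZCi(U)\to H^0(U,\OO/I\OO)$ is surjective for every ideal $I\subset\ZCi(U)$. If $X$ is $\ZC$-closed in $U$, then $\ZCi(U)\to\ZCi(X)$ is surjective if and only if $\I_X$ is of finite type.
\end{thm*}

The last condition fails for Cartan's umbrella, see Example \ref{eg:cartan}.

Let us describe the method. A $\ZC$-function is generically the only real root of a polynomial; the corresponding field extensions are the monoreal extensions of Fichou, Monnier and Quarez \cite{FMQ26}. The difficulty is to extend such a polynomial without creating new real roots. Section \ref{sec:cont} does this with the operator $(1-s\,d/du)^{-1}$, which keeps the number of real roots equal to one and which, for large $s$, reduces it to one. Section \ref{sec:smooth} derives a global implicit function lemma, on which the results for $k=\infty$ depend. Sections \ref{sec:finite} and \ref{sec:ideals} treat finite $k$ and arbitrary ideals.

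\section{$\ZC$-functions and $\ZC$-manifolds}

\subsection{Conventions}

Topological terms without a prefix refer to the Euclidean topology. We write $\Gamma_f$ for the graph of $f$ and $\Z(\cdot)$ for zero sets in $R^n$. If $P$ is a polynomial in $u$ whose coefficients depend on $x$, we write $P_x=P(x,\cdot)$. A \emph{real} root is a root in $R$.

From \cite[Thm.\,2.1 and \S3.1]{CMS26} we use the following facts. The $\ZC$-topology is Noetherian. A projection that is injective on a $\ZC$-set maps it to a $\ZC$-set. Tuples, composites, sums and products of $\ZC$-maps are $\ZC$-maps, and preimages of $\ZC$-sets under $\ZC$-maps are $\ZC$-sets. Also, $\dim(\zar X\setminus X)<\dim X$ for a nonempty $\ZC$-set $X$, because $X$ is a finite union of Zariski open subsets of irreducible algebraic sets.

We use curve selection and the semialgebraic Tietze theorem \cite[Ch.\,2]{BCR}, together with two further standard facts.
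\begin{itemize}
\item[(\L)] Let $Z$ be a locally closed semialgebraic set, and let $q$ and $\varphi$ be continuous semialgebraic functions on $Z$ and on $Z\setminus\Z(q)$ respectively. For large $N$, the extension of $q^N\varphi$ by zero is continuous on $Z$ \cite[Prop.\,2.6.4]{BCR}.
\item[(H)] Let $Z$ be a closed semialgebraic subset of a Nash manifold and let $\varphi$ be a semialgebraic $\C^k$ function on its complement. If the derivatives of $\varphi$ of order at most $k$ tend to $0$ at each point of $Z$, then the extension of $\varphi$ by zero is $\C^k$. This follows from the mean value theorem on coordinate lines.
\end{itemize}

\begin{defn}
An \emph{exhaustion} of $U$ is a function $\rho\in\ZCi(U)$, $\rho\ge1$, whose sublevel sets are closed and bounded in $R^n$.
\end{defn}

For a polynomial $q$, the function $1+|x|^2+q^{-2}$ is an exhaustion of $R^n\setminus\Z(q)$. If $\rho$ is an exhaustion of $U$, then $\rho+|u|^2$ is one of $U\times R^m$. Corollary \ref{cor:exh} will show that exhaustions always exist.

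\begin{lemma}\label{lem:dom}
Let $\rho$ be an exhaustion of $U$ and let $\Sigma\subset U\times R$ be semialgebraic. Suppose that $\Sigma$ contains no semialgebraic curve along which $x$ converges in $U$ and $t\to+\infty$. Then $\Sigma\subset\{t<c\rho(x)^N\}$ for some $c\ge1$ and $N\in\mathbb N$.

In particular, a positive continuous semialgebraic function on a closed semialgebraic subset of $U$ lies between $1/(c\rho^N)$ and $c\rho^N$ for some $c,N$.
\end{lemma}
\begin{proof}
By curve selection, $t$ is bounded above on $\Sigma\cap\{\rho\le r\}$ for every $r$. The supremum is a semialgebraic function of $r$, so it has polynomial growth.
\end{proof}

\subsection{Generic equations and algebraic models}

\begin{lemma}\label{lem:generic}
Let $f$ be a $\ZC$-function on a nonempty $\ZC$-set $X\subset R^n$. There are an irreducible algebraic set $S$ of dimension $\dim X$, a polynomial $q\in R[x]$ and a monic $P\in R[x][u]$ of odd degree $e$ such that:
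\begin{enumerate}
\item $X\setminus\Z(q)=S\setminus\Z(q)\ne\varnothing$;
\item for $x\in S\setminus\Z(q)$, the only real root of $P_x$ is $q(x)f(x)$, and it is simple;
\item $P_x=u^e$ for $x\in\Z(q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d=\dim X$, let $V$ be a $d$-dimensional irreducible component of $\zar{\Gamma_f}$, and let $S$ be the Zariski closure of its projection to $R^n$. Since $\dim(V\setminus\Gamma_f)<d$, the set $S$ is a $d$-dimensional component of $\zar X$. Let $P_0\in R(S)[u]$ be the minimal polynomial of the last coordinate on $V$, and let $e$ be its degree.

Choose a polynomial $q_0$, not identically zero on $S$, which vanishes on the other components of $\zar X$, on $S\setminus X$ and on the projection of $V\setminus\Gamma_f$. Multiplying it by another such polynomial, we may assume that $q_0P_0$ has coefficients in $R[S]$ and that, over $S\setminus\Z(q_0)$, the discriminant of $P_0$ has no zero and $V$ is defined by $P_0=0$.

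For $x\in S\setminus\Z(q_0)$ the roots of $P_0(x,\cdot)$ are simple, and the only possible real root is $f(x)$. This root occurs for some $x$. Hence $e$ is odd, and it occurs for all $x$. Put $q=q_0^2$. The non-leading coefficients of $q^eP_0(u/q)$ lie in $q_0R[S]$, and lifting them to $q_0R[x]$ gives $P$.
\end{proof}

The next lemma is a form of the Artin--Mazur description of Nash functions \cite{AM65}, \cite[\S8.4]{BCR}. The additional point is that, for a $\ZC$-manifold, the model has no other real points over $U$.

\begin{lemma}\label{lem:AM}
Let $M$ be a nonempty $\ZC$-manifold of dimension $d$ in $U$. There are a smooth $R$-algebra $B=R[x,u_1,\dots,u_m]/J$ of pure dimension $d$ and a Nash map $s:M\to R^m$ such that $\Z(J)\cap(U\times R^m)=\Gamma_s$ and $\Gamma_s$ is Zariski dense in $\operatorname{Spec}B$. In particular, the components of $s$ are $\ZC$-functions.
\end{lemma}
\begin{proof}
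Let $B_0$ be the coordinate ring of $\zar M$, and let $B_1=R[x,u]/J_1$ be its normalization. The ring $\N_{M,a}$ of Nash germs at $a\in M$ is a normal domain, and the kernel of $B_0\to\N_{M,a}$ is a minimal prime. So this map extends to $B_1$, through the corresponding factor of $B_1$. The images of the $u_j$ define a Nash map $s$ on $M$ whose graph is Zariski dense in $\operatorname{Spec}B_1$.

By Zariski's theorem on analytic normality, the completion of $B_1$ at $(a,s(a))$ is a domain of dimension $d$. It surjects onto the completion of $\N_{M,a}$, a power series ring in $d$ variables, so the two are isomorphic. Thus $\Gamma_s$ lies in the $d$-dimensional manifold $Y$ of smooth real points of $\operatorname{Spec}B_1$ over $U$, and it is open and closed in $Y$.

The open subset $Y\setminus\Gamma_s$ lies over the union of $\zar M\setminus M$ and the non-normal locus of $B_0$. This union has dimension less than $d$ and the projection has finite fibres, so $Y=\Gamma_s$. Let $\Delta$ be the sum of the squares of generators of the ideal of the singular locus of $B_1$. Then $B=B_1[1/\Delta]$ has the required properties, with $1/\Delta$ as a last coordinate.
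\end{proof}

\subsection{Limits and derivatives}

For rational functions, the following lemma is due to Koll\'ar and Nowak \cite{KN15}. We follow their reduction to hypersurfaces.

\begin{lemma}\label{lem:limit}
Let $\varphi$ be a continuous semialgebraic function on a $\ZC$-manifold $M$. If $\varphi$ is a $\ZC$-function outside a $\ZC$-set of dimension less than $\dim M$, then it is a $\ZC$-function on $M$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:AM} we may assume that $M=Y\cap U$, with $Y$ a nonsingular algebraic set. Call an irreducible algebraic set $Z\subset Y$ \emph{good} if $\varphi|_{Z\cap M}$ is a $\ZC$-function outside a proper algebraic subset of $Z$. By Noetherian induction it is enough to show that every $Z$ is good. The components of $Y$ are good by hypothesis, and we proceed by descending induction on $\dim Z$. We may assume that $M$ contains a nonempty Zariski open subset of $Z$.

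All but one of the elements of a regular system of parameters of the local ring of $Y$ along $Z$ define an irreducible algebraic set $Z_1\supset Z$. It has dimension $\dim Z+1$ and is nonsingular at general points of $Z$, and its local ring $D$ along $Z$ is a discrete valuation ring. Since $M$ is open in $Y$, the set $Z_1\cap M$ is Zariski dense in $Z_1$.

As $Z_1$ is good, Lemma \ref{lem:generic} gives a nonzero $Q\in R(Z_1)[u]$ such that $(u-\varphi(x))Q_x(u)$ does not change sign on $R$, for general $x\in Z_1$. Multiply $Q$ by a power of a uniformizer so that it lies in $D[u]$ and has nonzero reduction. A general $a\in Z$ is a limit of such points $x$, and $Q_a\neq0$. So $(u-\varphi(a))Q_a(u)$ does not change sign, and $\varphi(a)$ is the only real root of $Q_a$ of odd multiplicity. Multiplicities are expressed by equations and inequations, so $Z$ is good.
\end{proof}

Let $\xi_i$ be the vector field on $M$ obtained by projecting $\partial/\partial x_i$ orthogonally onto the tangent spaces. For a $\C^k$ function $f$ on $M$, put
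\[
|f|_k(x)=\max\{|\xi_{i_1}\cdots\xi_{i_j}f(x)|:0\le j\le k\}.
\]

\begin{cor}\label{cor:der}
If $f$ is a $\ZC$-function of class $\C^1$ on $M$, then each $\xi_if$ is a $\ZC$-function. In particular $\ZCi(U)$ is stable under partial derivatives.
\end{cor}
\begin{proof}
Outside an algebraic set of smaller dimension, the $\xi_i$ are rational, and on each component of $\zar M$ the function $f$ is a simple root of a polynomial. There $\xi_if$ is a rational function of $(x,f(x))$, by implicit differentiation. Now apply Lemma \ref{lem:limit}.
\end{proof}

\section{Continuous $\ZC$-functions}\label{sec:cont}

\subsection{Polynomials with one real root}

Fix an odd integer $e$. Let $\Omega$ be the set of monic polynomials of degree $e$ in $R[u]$ that have exactly one real root, this root being simple. It is an open semialgebraic set, on which the root is a Nash function. For $s\in R$ put
\[
L_sP=P+sP'+s^2P''+\dots+s^eP^{(e)}.
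\]
This inverts $1-s\,d/du$, the operator used by Nuij \cite{Nui68} on polynomials whose roots are all real.

\begin{lemma}\label{lem:flow}
Let $P$ be monic of degree $e$.
\begin{enumerate}
\item If $P$ has exactly one real root, of any multiplicity, then $L_sP\in\Omega$ for all $s>0$.
\item In any case $L_sP\in\Omega$ for large $s$, uniformly for $P$ in a bounded set.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $c$ be the real root of $P$, so that $P<0$ exactly on $(-\infty,c)$. Put $Q=L_sP$, so that $P=Q-sQ'$, and let $b$ be the largest real root of $Q$. Just to the right of $b$ we have $Q>0$ and $sQ'/Q>1$, hence $P<0$. Therefore $b<c$. It follows that $sQ'=-P>0$ at every real root of $Q$, and so $Q\in\Omega$.

(ii) The polynomial $s^{-e}(L_sP)(su)$ is the image under $L_1$ of $s^{-e}P(su)$. It tends to $L_1(u^e)$ as $s\to+\infty$, uniformly for bounded $P$. By (i), this limit lies in the open set $\Omega$.
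\end{proof}

\begin{lemma}\label{lem:root}
Assume that $U$ has an exhaustion. Let $S\subset R^n$ be algebraic, and let $P\in\ZCi(U)[u]$ be monic of degree $e$ with $P_x\in\Omega$ for all $x\in S\cap U$. Then the real root of $P_x$, as a function on $S\cap U$, extends to a function in $\ZCi(U)$.
\end{lemma}
\begin{proof}
Let $H\ge0$ be a polynomial with $\Z(H)=S$. The set
\[
\Sigma=\{(x,s)\in U\times R: s\ge0,\ L_sP_x\notin\Omega\}
\]
is closed in $U\times R$, and $H>0$ on $\Sigma$ by Lemma \ref{lem:flow}(i). Along a semialgebraic curve in $\Sigma$ on which $x$ converges in $U$, the coordinate $s$ is bounded by Lemma \ref{lem:flow}(ii). The curve thus converges in $\Sigma$, and $s/H$ is bounded along it.

Lemma \ref{lem:dom} gives a positive $\lambda\in\ZCi(U)$ with $s<\lambda H$ on $\Sigma$. Put $Q=L_{\lambda H}P$. Then $Q_x\in\Omega$ for all $x\in U$, and $Q_x=P_x$ on $S\cap U$. The real root of $Q_x$ is a Nash function of $x$ whose graph is the $\ZC$-set $\Z(Q)$.
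\end{proof}

\subsection{Extension and approximation}

The damping factor in the next proof is of the kind used in \cite{KN15}.

\begin{thm}\label{thm:cont}
Let $X$ be $\ZC$-closed in $U$ and let $f$ be a continuous $\ZC$-function on $X$. Then $f=F|_X$ for some $F\in\ZC^0(U)$.
\end{thm}
\begin{proof}
We use Noetherian induction on $X$, which we may assume nonempty. Take $S,q,P$ from Lemma \ref{lem:generic}, let $H\ge0$ be a polynomial with $\Z(H)=S$, and put $T=X\cap\Z(q)\subsetneq X$. By induction, $f|_T$ has an extension $F_1\in\ZC^0(U)$. Applying Lemma \ref{lem:root} on $R^n\setminus\Z(q)$ and dividing by $q$, we obtain $F_0\in\ZCi(R^n\setminus\Z(q))$ equal to $f$ on $X\setminus T$. Define
\[
F=F_1+\frac{q^{2N}}{q^{2N}+H}\,(F_0-F_1)\ \text{ on }U\setminus\Z(q),\qquad F=F_1\ \text{ on }U\cap\Z(q).
\]
This is a $\ZC$-function extending $f$. It remains to choose $N$ so that $F-F_1$ tends to $0$ at each point of $U\cap\Z(q)$.

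By Tietze's theorem there is a continuous semialgebraic $\eta\ge0$ on $U$, equal to $|f-F_1|$ on $X$ and to $0$ on $U\cap\Z(q)$. Let
\[
Z=(U\cap\Z(q))\cup\{x\in U\setminus\Z(q):|F_0-F_1|\ge\eta+|q|\}.
\]
This set is closed in $U$, and $H>0$ on $Z\setminus\Z(q)$ because $S\setminus\Z(q)\subset X$. Outside $Z$ we have $|F-F_1|\le\eta+|q|$. On $Z\setminus\Z(q)$ we have $|F-F_1|\le q^{2N}|F_0-F_1|/H$. The first bound tends to $0$ on $\Z(q)$, and so does the second for large $N$, by (\L).
\end{proof}

\begin{prop}\label{prop:approx0}
Assume that $U$ has an exhaustion. Let $X$ and $f$ be as in Theorem \ref{thm:cont}, and let $\eps$ be a positive continuous semialgebraic function on $X$. There is $g\in\ZCi(U)$ with $|f-g|<\eps$ on $X$.
\end{prop}
\begin{proof}
Keep the notation $S,q,P,T$. By Noetherian induction there is $g_0\in\ZCi(U)$ with $|f-g_0|<\eps/2$ on $T$. The polynomial $q$ has no zero on the closed set $\{x\in X:|f-g_0|\ge\eps/2\}$. So Lemma \ref{lem:dom} gives a positive $\delta\in\ZCi(U)$ with
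\[
\frac{\delta\,|f-g_0|}{q^2+\delta}<\frac\eps2\quad\text{on }X.
\]

For every $x\in S$ the polynomial $P_x$ has exactly one real root, and this root is $q(x)f(x)$ if $x\in X$. Consider the pairs $(x,s)\in(X\cap S)\times[0,1]$ such that $L_sP_x$ has a real root at distance at least $\eps(x)\sqrt{\delta(x)}$ from $q(x)f(x)$. They form a closed subset of $U\times R$ on which $s>0$. By Lemma \ref{lem:dom} applied to $1/s$, the graph of some $\delta'\in\ZCi(U)$ with $0<\delta'\le1$ misses this set. Lemmas \ref{lem:flow}(i) and \ref{lem:root}, applied to $L_{\delta'}P$, now give $h\in\ZCi(U)$ with $|h-qf|<\eps\sqrt\delta$ on $X\cap S$.

Put $g=(qh+\delta g_0)/(q^2+\delta)$. On $X$ we have
\[
g-f=\frac{q\,(h-qf)}{q^2+\delta}+\frac{\delta\,(g_0-f)}{q^2+\delta}.
\]
The first term vanishes on $X\setminus S$. On $X\cap S$ its absolute value is at most $\eps/2$, since $|q|/(q^2+\delta)\le1/(2\sqrt\delta)$.
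\end{proof}

\section{$\ZCi$-functions on $\ZC$-manifolds}\label{sec:smooth}

\subsection{A global implicit function lemma}

Near $\Gamma_f$, the equation $P=0$ in the next lemma has a Nash solution. That solution is usually not a $\ZC$-function, because $P$ has other zeros. We remove these zeros by adding a multiple of $\sigma$ to $P$.

\begin{lemma}\label{lem:key}
Assume that $U$ has an exhaustion. Let $X$ be $\ZC$-closed in $U$, let $f:X\to R$ be continuous, and let $P,\sigma\in\ZCi(U\times R)$ satisfy
\[
\sigma\ge0,\qquad\Z(\sigma)=\Gamma_f,\qquad P=0\ \text{ and }\ \partial_uP=1\ \text{ on }\Gamma_f.
\]
Then there is $F\in\ZCi(U)$ such that $F|_X=f$ and $\sigma(x,F(x))$ divides $P(x,F(x))$ in $\ZCi(U)$.
\end{lemma}
\begin{proof}
The graph of $f$ is a $\ZC$-set, so $f$ has an extension $f_0\in\ZC^0(U)$ by Theorem \ref{thm:cont}. Replace $P$ by $P/(1+P^2)$, and multiply $\sigma$ by a positive function given by Lemma \ref{lem:dom} on $U\times R$. We may then assume that $|P|\le1/2$, and that $\sigma(x,u)\ge1$ whenever $|u-f_0(x)|\ge1$.

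For $(x,\lambda,v)\in U\times[1,\infty)\times R$, consider the function of $u$
\[
E(u)=P(x,u)+\lambda\,\sigma(x,u)\,(u-v).
\]
It has the sign of $u$ for large $|u|$, and each of its zeros satisfies
\begin{equation}\label{eq:bound}
|u-f_0(x)|<1\quad\text{or}\quad|u-v|\le1/2.
\end{equation}
Call $(x,\lambda,v)$ \emph{bad} if $E'\le0$ at some zero of $E$. By \eqref{eq:bound}, the bad triples form a closed subset of $U\times[1,\infty)\times R$. If a triple is not bad, then $E$ has exactly one zero, and it is simple.

\emph{Step 1: a better continuous extension.} Put $\beta(x)=|P(x,f_0(x))|$ and
\[
\theta(x)=\max_{|u-f_0(x)|\le2\beta(x)}|1-\partial_uP(x,u)|,\qquad \mu(x)=\min_{|u-f_0(x)|\le1}\sigma(x,u).
\]
These functions are continuous and semialgebraic, $\theta$ vanishes on $X$, and $\Z(\mu)=X$. Define $f_{j+1}(x)=f_j(x)-P(x,f_j(x))$. Each $f_j$ lies in $\ZC^0(U)$ and extends $f$. Where $\theta\le1/2$, the mean value theorem gives by induction
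\[
|f_j-f_0|\le\beta\,(1+\theta+\dots+\theta^{j-1})\le2\beta,\qquad|P(x,f_j(x))|\le\theta^j\beta .
\]
By (\L), for large $j$ we have $\theta^j=\kappa\mu$, where $\kappa$ is continuous and vanishes on $X$. Fix such a $j$ and put $h=f_j$. Then
\begin{equation}\label{eq:newton}
|P(x,h(x))|\le\kappa(x)\mu(x)\quad\text{in a neighbourhood of }X.
\end{equation}

\emph{Step 2: choice of $\lambda$.} We claim that there is no semialgebraic curve of bad triples $(x,\lambda,h(x))$ along which $x\to a\in U$ and $\lambda\to+\infty$. Suppose there is one, and choose along it a zero $u$ of $E$ with
\begin{equation}\label{eq:bad}
E'(u)=\partial_uP+\lambda\big(\sigma+(u-h)\,\partial_u\sigma\big)\le0 .
\end{equation}
By \eqref{eq:bound}, $u$ has a limit $b$. Dividing $E(u)=0$ by $\lambda$ gives $\sigma(a,b)(b-h(a))=0$. Since $\Z(\sigma)=\Gamma_f\subset\Gamma_h$, it follows that $b=h(a)$.

If $a\notin X$, then $\sigma(a,b)>0$ and $E'(u)\to+\infty$, contradicting \eqref{eq:bad}. Suppose $a\in X$. Eventually $\partial_uP\ge1/2$ between $u$ and $h(x)$, and $|u-f_0(x)|\le1$. The mean value theorem gives, for some intermediate point $\zeta$,
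\[
0=E(u)=P(x,h)+\big(\partial_uP(x,\zeta)+\lambda\sigma(x,u)\big)(u-h).
\]
Hence $|u-h|\le2\kappa\mu\le2\kappa\,\sigma(x,u)$ by \eqref{eq:newton}. As $\kappa\to0$ and $\partial_u\sigma$ stays bounded, the bracket in \eqref{eq:bad} is eventually nonnegative. So $E'(u)\ge1/2$, again a contradiction.

By the claim and Lemma \ref{lem:dom}, there is $\lambda\in\ZCi(U)$, $\lambda\ge1$, such that no triple $(x,\lambda(x),h(x))$ is bad.

\emph{Step 3: conclusion.} The pairs $(x,v)$ for which $(x,\lambda(x),v)$ is bad form a closed semialgebraic subset of $U\times R$ that misses $\Gamma_h$. By Proposition \ref{prop:approx0}, it also misses the graph of some $g\in\ZCi(U)$. For every $x\in U$, the equation
\[
P(x,u)+\lambda(x)\,\sigma(x,u)\,(u-g(x))=0
\]
then has exactly one solution $u=F(x)$, and this solution is simple. So $F$ is Nash, and its graph is the zero set of a $\ZC$-function. For $x\in X$ the solution is $f(x)$. The equation itself gives the divisibility.
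\end{proof}

\subsection{Global equations and extension}

We say that $G\in\ZCi(U)^p$ \emph{cuts out} a $\ZC$-manifold $M$ in $U$ if $\Z(G)=M$ and $\ker dG_a=T_aM$ for all $a\in M$. Near a point of $M$, the function $|G|$ is then comparable to the distance to $M$.

\begin{prop}\label{prop:cut}
Assume that $U$ has an exhaustion, and let $M$ be a $\ZC$-manifold in $U$. Then $M$ is cut out by some $G$, and every $\ZC$-function of class $\C^\infty$ on $M$ extends to a function in $\ZCi(U)$.
\end{prop}
\begin{proof}
Let $f$ be such a function. We first prove:
\begin{itemize}
\item[$(*)$] if $\Gamma_f$ is cut out in $U\times R$, then $f$ extends and $M$ is cut out in $U$.
\end{itemize}
Let $G$ cut out $\Gamma_f$. The vector $\partial/\partial u$ is not tangent to $\Gamma_f$, so $\partial_uG\ne0$ on $\Gamma_f$. By Corollary \ref{cor:der}, Lemma \ref{lem:key} applies to
\[
P=\frac{\langle G,\partial_uG\rangle}{|\partial_uG|^2+|G|^2},\qquad\sigma=|G|^2 .
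\]
It gives an extension $F$ of $f$. The map $x\mapsto G(x,F(x))$ vanishes exactly on $M$. The kernel of its differential at $a\in M$ consists of the $v$ such that $(v,dF_a(v))$ is tangent to $\Gamma_f$, which is $T_aM$. This proves $(*)$.

Now take $J$ and $s$ from Lemma \ref{lem:AM}, and let $M_j\subset U\times R^j$ be the graph of $(s_1,\dots,s_j)$. Generators of $J$ cut out $M_m$. Each $M_j$ is the graph of a $\ZC$-function of class $\C^\infty$ on $M_{j-1}$. Applying $(*)$ $m$ times, we see that $M=M_0$ is cut out. The same holds for the $\ZC$-manifold $\Gamma_f$ in $U\times R$, and $(*)$ shows that $f$ extends.
\end{proof}

\begin{cor}\label{cor:exh}
Every $\ZC$-open set $U$ has an exhaustion.
\end{cor}
\begin{proof}
We use induction on the dimension of $Y=R^n\setminus U$, the case $Y=\varnothing$ being clear. There is a $\ZC$-closed $T\subset Y$ of smaller dimension such that $Y\setminus T$ is a $\ZC$-manifold in $R^n\setminus T$. By induction $R^n\setminus T$ has an exhaustion $\rho$. By Proposition \ref{prop:cut}, some $G$ cuts out $Y\setminus T$ in $R^n\setminus T$. Then $\rho+|G|^{-2}$ is an exhaustion of $U$.
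\end{proof}

All the preceding results therefore hold for every $U$. In particular we have the following theorem.

\begin{thm}\label{thm:smooth}
Every $\ZC$-manifold $M$ in $U$ is cut out by $\ZCi$-functions, and every $\ZC$-function of class $\C^\infty$ on $M$ extends to a function in $\ZCi(U)$.
\end{thm}

\begin{rem}
The extension in Theorem \ref{thm:cont} can be taken of class $\C^\infty$ on $U\setminus X$. It suffices to approximate it there within $\operatorname{dist}(\cdot,X)$, using Proposition \ref{prop:approx0}.
\end{rem}

\section{Finite order of differentiability}\label{sec:finite}

In this section $k\in\mathbb N$. A $\C^k$ function is \emph{$k$-flat} on a set if its derivatives of order at most $k$ vanish there.

\subsection{Approximation with derivatives}

The next theorem is the $\ZC$ counterpart of the approximation theorems of \cite{Efr82,Shi86}.

\begin{thm}\label{thm:approx}
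Let $M$ be a $\ZC$-manifold in $U$, let $f$ be a $\ZC$-function of class $\C^k$ on $M$, and let $\eps$ be a positive continuous semialgebraic function on $M$. There is $g\in\ZCi(U)$ with $|f-g|_k<\eps$ on $M$.
\end{thm}

We begin with a special case.

\begin{lemma}\label{lem:flat}
Theorem \ref{thm:approx} holds if there is a $\ZC$-manifold $T\subset M$ in $U$, with $\dim T<\dim M$, such that $f$ is $k$-flat on $T$ and of class $\C^\infty$ on $M\setminus T$.
\end{lemma}
\begin{proof}
Let $G$ cut out $T$ in $U$ and put $q=|G|^2$. The set $(M\setminus T)\times\{0\}$ is a $\ZC$-manifold in $W=(U\times R)\setminus(T\times\{0\})$. By Theorem \ref{thm:smooth} there is $\Phi\in\ZCi(W)$ with $\Phi(x,0)=f(x)$ for $x\in M\setminus T$. Define $\phi\in\ZCi(W)$ by
\[
\phi(x,t)=\chi(x,t)\,\Phi(x,t^L),\qquad\chi=\Big(\frac{q}{q+t^2}\Big)^N ,
\]
and put $\phi=0$ on $T\times\{0\}$. Then $\phi(x,0)=f(x)$ on $M$. We claim that $\phi$ is $\C^k$ on $M\times R$ for suitable $N$ and $L$.

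Work near $(a,0)$, with $a\in T$, in a Nash chart of $M$ in which $T$ is a linear subspace. Let $r$ be the distance to $T$, so that $q$ is comparable to $r^2$. By (H) it is enough to show that the derivatives of $\phi$ of order at most $k$ tend to $0$ at $(a,0)$. By continuity we need only estimate them where $r>0$. Write
\[
\phi=\chi f+\chi\Psi,\qquad\Psi(x,t)=\Phi(x,t^L)-\Phi(x,0).
\]
By (\L) there is $\ell$, independent of $a$, such that the derivatives of $\Phi$ of order at most $k+1$ are $O(r^{-\ell})$. Choose $2N>k+\ell$ and $L>k+2N$. For $|\alpha|\le k$, as $(x,t)\to(a,0)$,
\[
\partial^\alpha\chi=O\Big(\frac{r^{2N-|\alpha|}}{(r+|t|)^{2N}}\Big),\qquad\partial^\alpha f=o(r^{k-|\alpha|}),\qquad\partial^\alpha\Psi=O(|t|^{L-k}r^{-\ell}).
\]
These estimates follow from Leibniz's rule, from Taylor's formula, and from the chain rule with the mean value theorem, respectively. In particular $\partial^\alpha\chi=O(r^{-|\alpha|})$. Hence
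\[
\partial^\alpha(\chi f)=o(r^{k-|\alpha|}),\qquad\partial^\alpha(\chi\Psi)=O(r^{2N-k-\ell}\,|t|^{L-k-2N}),
\]
which proves the claim.

For a positive $\delta\in\ZCi(U)$, the function $g(x)=\phi(x,\delta(x))$ lies in $\ZCi(U)$. At $x\in M$, the $k$-jet of $g|_M$ is a continuous semialgebraic function of $x$ and of the $k$-jet of $\delta$ at $x$. It equals the $k$-jet of $f$ when the jet of $\delta$ is zero. So $|f-g|_k<\eps$ as soon as the derivatives of $\delta$ of order at most $k$ are bounded on $M$ by a suitable positive continuous semialgebraic function.

Take $\delta=c^{-1}\rho^{-j}$, with $\rho$ an exhaustion. Its derivatives of order at most $k$ are bounded by $C_jc^{-1}\rho^{-j}K$, where $C_j$ is a constant and $K$ is a continuous semialgebraic function independent of $j$ and $c$. By Lemma \ref{lem:dom} it suffices to choose first $j$ and then $c$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
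As $f$ is semialgebraic, it is $\C^\infty$ outside a $\ZC$-closed subset $T$ of $M$ with $\dim T<\dim M$. We use induction on $\dim T$. If $T=\varnothing$, Theorem \ref{thm:smooth} applies.

We first find a $\ZC$-closed $T_0\subset T$ with $\dim T_0<\dim T$, and $g_0\in\ZCi(U\setminus T_0)$, such that $T\setminus T_0$ is a $\ZC$-manifold in $U\setminus T_0$ on which $f-g_0$ is $k$-flat. In doing so we may remove from $U$ finitely many $\ZC$-closed subsets of $T$ of smaller dimension. Thus we may assume that $T$ is a $\ZC$-manifold, cut out by $G$.

Suppose that the derivatives of $f$ of order less than $j$ vanish on $T$, where $0\le j\le k$. At $a\in T$, the Taylor term of degree $j$ of $f$ is a homogeneous polynomial $\tau_a$ on $T_aM$. It is invariant under translations by $T_aT=\ker dG_a$, so
\[
\tau_a=\sum_{|\gamma|=j}c_\gamma(a)\,(dG_a)^\gamma\quad\text{on }T_aM
\]
for some numbers $c_\gamma(a)$. Evaluating on the vectors $\sum v_i\xi_i(a)$ turns this into a linear system for the $c_\gamma(a)$. Its entries are $\ZC$-functions of $a$, by Corollary \ref{cor:der}. Partition $T$ according to which minors vanish. Cramer's rule then gives a solution by $\ZC$-functions $c_\gamma$.

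After removing a set of smaller dimension, the $c_\gamma$ are Nash, and we extend them by Theorem \ref{thm:smooth}. The derivatives of $f-\sum c_\gamma G^\gamma$ of order at most $j$ vanish on $T$. Repeating this for $j=0,\dots,k$ gives $T_0$ and $g_0$.

Apply Lemma \ref{lem:flat} to $f-g_0$ in $U\setminus T_0$. We obtain $g_1\in\ZCi(U\setminus T_0)$ with
\[
|f-g_1|_k<\min\big(\eps/2,\operatorname{dist}(\cdot,T_0)\big)\quad\text{on }M\setminus T_0 .
\]
Let $f_1$ be equal to $g_1$ on $M\setminus T_0$ and to $f$ on $T_0$. By (H) it is a $\ZC$-function of class $\C^k$ on $M$, and $|f-f_1|_k<\eps/2$. It is $\C^\infty$ outside $T_0$, so by induction it can be approximated within $\eps/2$.
\end{proof}

\subsection{Extension from $\ZC$-manifolds}

\begin{thm}\label{thm:finite}
Let $X$ be a $\ZC$-manifold in $U$ and let $f$ be a $\ZC$-function of class $\C^k$ on $X$. Then $f=F|_X$ for some $F\in\ZC^k(U)$ which is $\C^\infty$ on $U\setminus X$.
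\end{thm}
\begin{proof}
Put $R^*=R\setminus\{0\}$ and regard $f$ as a function on $X\times R^*$. Theorem \ref{thm:approx} gives $\Phi\in\ZCi(U\times R^*)$ with $|\Phi-f|_k<|t|$ on $X\times R^*$. Let $\phi$ be the function on $X\times R$ equal to $\Phi$ for $t\ne0$ and to $f$ for $t=0$. It is $\C^k$ by (H). By (\L) there is $\ell$ such that the derivatives of $\Phi$ of order at most $k+1$ are $O(|t|^{-\ell})$ near each point of $U\times\{0\}$.

A Nash retraction onto $X$ need not be a $\ZC$-map, so we construct an approximate retraction. Let $G$ cut out $X$. For $a\in X$ let $\Lambda(a)$ be the Moore--Penrose inverse of the matrix $dG_a$. It satisfies $dG_a\,\Lambda(a)\,dG_a=dG_a$. It is a $\ZC$-map of $a$, being characterized by polynomial equations in $dG_a$, and it is Nash because $dG$ has constant rank on $X$. Extend its entries to $\ZCi(U)$ and put
\[
\nu_1(x)=x-\frac{\Lambda(x)G(x)}{1+\lambda(x)|G(x)|^2},
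\]
with $\lambda\in\ZCi(U)$ positive. Since $|\nu_1(x)-x|\le\|\Lambda(x)\|/(2\sqrt{\lambda(x)})$, Lemma \ref{lem:dom} allows us to choose $\lambda$ so that $\nu_1(U)\subset U$.

The map $\nu_1$ fixes $X$ pointwise, and $G\circ\nu_1$ vanishes on $X$ together with its differential. So $|G\circ\nu_1|=O(|G|^2)$ near each point of $X$. Choose $j$ with $2^j>k+2\ell$ and let $\nu$ be the $j$-th iterate of $\nu_1$. Then $|G\circ\nu|=O(|G|^{2^j})$. Define
\[
F=\Phi(\nu,|G|^2)\ \text{ on }U\setminus X,\qquad F=f\ \text{ on }X.
\]
This is a $\ZC$-function, of class $\C^\infty$ outside $X$.

Near a point of $X$, let $\pi$ be a Nash retraction onto $X$. The function $\widetilde F=\phi(\pi\circ\nu,|G|^2)$ is $\C^k$ and equals $f$ on $X$. The Nash map $\nu-\pi\circ\nu$ vanishes to order $2^j$ along $X$, so its derivatives of order at most $k$ are $O(|G|^{2^j-k})$. Outside $X$ we have
\[
F-\widetilde F=\Phi(\nu,|G|^2)-\Phi(\pi\circ\nu,|G|^2).
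\]
By the chain rule and the mean value theorem, its derivatives of order at most $k$ are $O(|G|^{2^j-k-2\ell})$. They tend to $0$ on $X$, so $F$ is $\C^k$ by (H).
\end{proof}

\subsection{Failure of Whitney's theorem on singular sets}

\begin{thm}\label{thm:counter}
Let $k\ge1$, and put
\[
X=\{(x,y,z)\in R^3:y^4=x^{4k+4}z^2\},\qquad\Phi=x^{k+1}|z|^{2k+1}.
\]
Then $\Phi$ is $\C^k$, and its partial derivatives of order at most $k$ restrict to $\ZC$-functions on $X$. However, no $F\in\ZC^1(R^3)$ agrees with $\Phi$ on $X$.
\end{thm}
\begin{proof}
Each of these derivatives is the product of $|z|$ with a polynomial vanishing on $\{x=0\}$. On $X\setminus\{x=0\}$ we have $|z|=y^2/x^{2k+2}$. So the restrictions are $\ZC$-functions.

Suppose that $F$ exists, and put $h=x^{k+1}\sqrt{|z|}$. The points $(x,\pm h,z)$ lie in $X$, and $F$ takes the value $x^{k+1}|z|^{2k+1}$ at both. By the mean value theorem there are $y_1,y_2$, with $|y_i|\le|h|$, such that
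\[
2F(x,0,z)-2x^{k+1}|z|^{2k+1}=h\,\big(\partial_yF(x,y_1,z)-\partial_yF(x,y_2,z)\big).
\]
As $\partial_yF$ is continuous, the $\ZC$-function $F(x,0,z)/x^{k+1}$ on $\{x\ne0\}$ extends continuously to $R^2$, with value $|z|^{2k+1}$ on $\{x=0\}$. By Lemma \ref{lem:limit}, $|z|^{2k+1}$ is a $\ZC$-function. This is impossible, because its graph meets the irreducible curve $u=z^{2k+1}$ in an infinite set with infinite complement.
\end{proof}

\section{Extension modulo an ideal and the case $k=\infty$}\label{sec:ideals}

\subsection{The ring $\ZCi(U)$}

Put $A=\ZCi(U)$. For $a\in U$, let $\m_a\subset A$ be the ideal of functions vanishing at $a$, and let $\N_a$ be the ring of Nash germs at $a$. It is a Noetherian local ring with completion $R[[x-a]]$. For a prime $\p\subset A$, let $\kappa(\p)$ be the fraction field of $A/\p$.

\begin{prop}\label{prop:ring}
\leavevmode
\begin{enumerate}
\item The maximal ideals of $A$ are the $\m_a$, and $\N_a$ is flat over $A$. Hence $g\in A$ belongs to an ideal $I$ if and only if $g\in I\N_a$ for all $a\in U$.
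\item The ring $A$ is Noetherian.
\item If $V\subset U$ is $\ZC$-open, then $\OO(V)$ is flat over $A$. For each prime $\p\subset A$, the ring $\OO(V)\otimes_A\kappa(\p)$ is a finite product of algebraic field extensions of $\kappa(\p)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $f_1,\dots,f_r\in A$, and apply Lemma \ref{lem:AM} to the graph of $(f_1,\dots,f_r)$. We obtain a smooth $R[x]$-subalgebra $B\subset A$ containing the $f_i$, smoothness being over $R$. Its real points over $U$ project diffeomorphically onto $U$, so $B$ is \'etale over $R[x]$ at these points. Inverting the sum of the squares of generators of the ideal of the non-\'etale locus, we make $B$ \'etale over $R[x]$. Therefore $A$ is a directed union of \'etale $R[x]$-algebras.

(i) The ring $\N_a$ is flat over each of these algebras, because it has the same completion as the relevant localization. So it is flat over $A$. If an ideal has no zero in $U$, then finitely many of its elements have no common zero, by Noetherianity of the topology, and the sum of their squares is a unit. This describes the maximal ideals. The last assertion follows, since $A_{\m_a}\to\N_a$ is faithfully flat.

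(ii) The ring $\N(U)$ of Nash functions is Noetherian \cite[Thm.\,8.7.18]{BCR}. Given an ideal $I\subset A$, finitely many of its elements generate $I\N(U)$. They generate every $I\N_a$, so they generate $I$ by (i).

(iii) Flatness follows from (i) for $U$ and for $V$. The ring $\OO(V)\otimes_A\kappa(\p)$ is a quotient of $\OO(V)\otimes_{R[x]}\kappa(\p)$, which is a direct limit of \'etale $\kappa(\p)$-algebras. So each of its elements is a root of a squarefree polynomial over $\kappa(\p)$, and the ring is reduced and integral over $\kappa(\p)$. It is Noetherian by (ii) for $V$, hence a finite product of fields.
\end{proof}

By (i), the sections of the sheaf $I\OO$ over $V$ are the elements of $I\OO(V)$. A global section of $\OO/I\OO$ is thus given by a finite $\ZC$-open cover $(V_i)$ of $U$ and functions $f_i\in\OO(V_i)$ with $f_i-f_j\in I\OO(V_i\cap V_j)$.

\subsection{Extension modulo an ideal}

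The next theorem is the $\ZC$ counterpart of the extension theorem of \cite{CRS95,CS00}, which we do not use. The substitution $f=g+q^2w$ in the proof is the one from Tougeron's implicit function theorem \cite{Tou68}.

\begin{thm}\label{thm:ideal}
For every ideal $I\subset A$, the map $A\to H^0(U,\OO/I\OO)$ is surjective.
\end{thm}
\begin{proof}
Suppose not. Let $I$ be maximal among the ideals for which surjectivity fails, and let $f=(f_i)$ be a section that does not lift. Clearly $I\ne A$.

\emph{Step 1: $I$ is prime.} Otherwise there is $q\in A$ such that both $I+(q)$ and $(I:q)$ strictly contain $I$. By maximality there are $g\in A$ and $h_i\in\OO(V_i)$ with $f_i\equiv g+qh_i$ modulo $I$. By flatness, the $h_i$ define a section of $\OO/(I:q)\OO$. This section lifts to some $h\in A$, and $g+qh$ lifts $f$, a contradiction.

From now on we write $I=\p$. By flatness, elements of $A\setminus\p$ are nonzerodivisors in $\OO/\p\OO$. The set $X=\Z(\p)$ is nonempty. The values of $f$ form a continuous $\ZC$-function $\bar f$ on $X$, and we use the same notation for other sections.

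\emph{Step 2: an equation for $f$.} By Proposition \ref{prop:ring}(iii), some squarefree $P_0\in\kappa(\p)[u]$ annihilates all the $f_i$. Multiply $P_0$ by an inverse of $P_0'$ modulo $P_0$ and clear denominators. We get $P\in A[u]$ and $q\in A\setminus\p$ with
\[
P(f)=0,\qquad P'(f)=q\qquad\text{in }\OO/\p\OO .
\]
We may multiply $P$ and $q$ by a common element of $A\setminus\p$. We do so according to two cases, and define in each case a polynomial $\tau\in R[x,u]$.
\begin{itemize}
\item[(a)] Some element of $A\setminus\p$ vanishes on $X$. We arrange that $q$ vanishes on $X$, and put $\tau=0$.
\item[(b)] Every element of $A$ vanishing on $X$ lies in $\p$. We choose $\tau$ with $\Z(\tau)=\zar{\Gamma_{\bar f}}$. The projection of $\Z(\tau)\setminus\Gamma_{\bar f}$ has dimension less than $\dim X$, so some polynomial outside $\p$ vanishes on it. We arrange that $q$ vanishes on it.
\end{itemize}

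\emph{Step 3: making the root simple.} By maximality of $\p$, we can write $f=g+q^2w$, with $g\in A$ and $w$ a global section of $\OO/\p\OO$. Taylor's formula gives $Q\in A[u]$ with
\[
P(g+q^2u)=P(g)+q^2P'(g)\,u+q^4u^2Q(u).
\]
From $P'(f)=q$ and Proposition \ref{prop:ring}(i), we get $P'(g)\equiv q+q^2b$ modulo $\p$ for some $b\in A$. Substituting $u=w$, we get in the same way $P(g)\equiv q^3c$ modulo $\p$ for some $c\in A$. Therefore
\[
P(g+q^2u)\equiv q^3P^*(u)\pmod{\p A[u]},\qquad P^*(u)=c+u+q\big(bu+u^2Q(u)\big).
\]
Evaluate this congruence and its derivative at $w$, and cancel $q^3$. This gives $P^*(w)=0$ and $(P^*)'(w)=1$.

\emph{Step 4: solving the equation.} Let $H$ be the sum of the squares of generators of $\p$, and put
\[
\sigma(x,u)=H(x)+P^*(x,u)^2+\tau\big(x,\,g(x)+q(x)^2u\big)^2 .
\]
The function $\sigma$ vanishes on $\Gamma_{\bar w}$. Conversely, let $\sigma(x,u)=0$, so that $x\in X$. If $q(x)=0$, then $P^*_x=c(x)+u$ has only one root, so $u=\bar w(x)$. If $q(x)\ne0$, we are in case (b). Then $\tau=0$ forces $g(x)+q(x)^2u=\bar f(x)$, and again $u=\bar w(x)$. Hence $\Z(\sigma)=\Gamma_{\bar w}$.

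Lemma \ref{lem:key} gives $F,c'\in A$ with $F|_X=\bar w$ and $P^*(F)=c'\sigma(x,F)$. We claim that $P^*(F)\in\p$. This function vanishes on $X$, which settles case (b). In case (a) we have
\[
P^*(F)\,\big(1-c'P^*(F)\big)=c'H\in\p,
\]
and the second factor equals $1$ on $X$, so it is not in $\p$.

Finally, in $\OO/\p\OO$ we have $0=P^*(F)-P^*(w)=(F-w)D$, where $D$ takes the value $1$ on $X$ and is therefore a unit. So $F$ lifts $w$, and $g+q^2F$ lifts $f$. This contradiction ends the proof.
\end{proof}

\subsection{The sets with the extension property}

Let $X$ be $\ZC$-closed in $U$. By definition, $\ZCi(X)=H^0(U,\OO/\I_X)$. In the proof of (i)$\Rightarrow$(iii) below, the idea of testing with a quotient that has a single real pole is taken from the analytic and Nash cases \cite{FG25}.

\begin{thm}\label{thm:coherent}
The following are equivalent:
\begin{enumerate}
\item every function in $\ZCi(X)$ extends to a function in $\ZCi(U)$;
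\item the sheaf $\I_X$ is of finite type;
\item the sheaf $\I_X$ is generated by its global sections.
\end{enumerate}
\end{thm}
\begin{proof}
Put $I=\I_X(U)$. Condition (iii) says that $\I_X=I\OO$. It implies (i) by Theorem \ref{thm:ideal}, and (ii) because $A$ is Noetherian.

(i)$\Rightarrow$(iii). Suppose that some $\eta\in\I_X(V)$ is not in $I\OO(V)$. Then $\eta\notin I\N_a$ for some $a\in V$. By Krull's theorem, $\eta\notin I\N_a+q\N_a$, where $q=|x-a|^{2N}$ and $N$ is large.

Since $q$ is a unit outside $a$, the function $\eta$ defines a global section of $\OO/q\OO$. Theorem \ref{thm:ideal} gives $h\in A$ and $\psi\in\OO(V)$ with $h-\eta=q\psi$. The functions $h/q$ on $X\setminus\{a\}$ and $\psi$ on $X\cap V$ agree where both are defined, so they define an element of $\ZCi(X)$. If $F\in A$ extends it, then $h-qF\in I$. Hence $\eta=h-q\psi\in I\N_a+q\N_a$, a contradiction.

(ii)$\Rightarrow$(iii). Choose a finite $\ZC$-open cover $(V_i)$ such that $J_i=\I_X(V_i)$ generates $\I_X$ on $V_i$. The ideal $I$ is radical, so the total ring of fractions $K$ of $A/I$ is a finite product of fields $\kappa(\p)$. By Proposition \ref{prop:ring}(iii), the ring $\OO(V_i)/I\OO(V_i)$ embeds in $\OO(V_i)\otimes_AK$, which is a finite product of fields.

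In the latter ring, the ideal generated by $J_i$ is generated by an idempotent $s_i/q$. Here $s_i\in J_i$, and $q\in A$ is a nonzerodivisor modulo $I$ that we can take independent of $i$. Thus
\[
(q-s_i)\,\I_X\subset I\OO\quad\text{on }V_i .
\]
On $V_i\cap V_j$ this gives $qs_j\equiv s_is_j\equiv qs_i$, hence $s_i\equiv s_j$ modulo $I\OO$. By Theorem \ref{thm:ideal}, the $s_i$ lift to some $s\in A$. This function vanishes on $X$, so $s\in I$, and $s_i\in I\OO(V_i)$ for all $i$. Therefore $q\,\I_X\subset I\OO$. As $q$ is a nonzerodivisor in $\OO/I\OO$, we conclude that $\I_X=I\OO$.
\end{proof}

By Theorem \ref{thm:smooth}, every $\ZC$-manifold satisfies these conditions. An algebraic set need not satisfy them.

\begin{eg}\label{eg:cartan}
Let $X=\{z(x^2+y^2)=x^3\}\subset R^3$ be Cartan's umbrella, and let $a=(0,0,1)$. Removing from $X$ the nonzero points of the $z$-axis leaves a $\ZC$-closed set that does not contain $a$. So the function $x$ is a section of $\I_X$ on a $\ZC$-open neighbourhood of $a$.

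Let $F\in\ZCi(R^3)$ vanish on $X$, and let $\widehat F$ be its Taylor series at the origin. Then
\[
\widehat F\big(s(1+t^2),\,st(1+t^2),\,s\big)=0\quad\text{in }R[t][[s]].
\]
Differentiate in $t$, put $t=\sqrt{-1}$, and separate real and imaginary parts. This gives $\partial_x\widehat F(0,0,s)=0$. As $F$ is Nash, $\partial_xF$ vanishes on the whole $z$-axis. Consequently $x\notin\I_X(R^3)\N_a$, and condition (iii) fails. So \eqref{eq:res} is not surjective for this $X$ and $k=\infty$.
\end{eg}

\end{document}
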